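\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Complexity of Computing Every Extension of the Shapley Value in Games with Externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We classify the complexity of all linear symmetric values of partition function form games given as embedded or weighted MC-nets. Previous results covered five particular extensions of the Shapley value.
We assign to each value a parameter, its width, which depends only on which of its weights are non-zero. Bounded width gives a polynomial-time algorithm. Polynomial width gives \#P-hardness and, under a circuit lower bound hypothesis, nothing else does.
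For monotone extensions that are unaffected by adding null players, we obtain an exact dichotomy: all of them are \#P-hard, except the McQuillin value and, for embedded MC-nets, its mixtures with the externality-free value.
We also settle the open case of the Bolger value, which is \#P-hard for both kinds of MC-nets but polynomial for partition decision trees.
\end{abstract}

\section{Introduction}
In a coalitional game with externalities, the worth of a coalition depends on how the remaining players are organized.
Shapley's axioms do not single out one payoff division for such games, and several extensions of his value compete in the literature. They include the values of \citet{McQuillin} \emph{(MQ-value)}, \citet{PhamDo} \emph{(EF-value)}, \citet{HuYang} \emph{(HY-value)}, \citet{Feldman} \emph{(SS-value)}, \citet{Myerson} \emph{(MY-value)} and \citet{Bolger}.

\citet{Skibski19,Skibski23} determined the complexity of the first five for two concise representations, \emph{embedded MC-nets} and \emph{weighted MC-nets}.
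The MQ-value is polynomial for both, the EF-value is polynomial for the former, and the other seven cases are \#P-hard.
Each proof relies on the formula of the value at hand. The Bolger value was left open, and no efficient way to compute even its weights was known.
Moreover, infinitely many values satisfy Shapley's axioms, so a list of five does not say whether a tractable alternative to the MQ-value exists.

In this paper, we treat all linear symmetric values at once (see Table~\ref{table:summary}).
We define the \emph{width} $w(n)$ of a value. It measures how far the partitions that the value takes into account can be from two simple forms: two coalitions only, or singletons only.
Given its weights, a value can be computed in time $n^{O(w(n)+1)}$. If $w(n)\ge n^{\varepsilon}$, then it is \#P-hard, whatever the magnitudes and signs of its weights.
Under a circuit lower bound hypothesis, the latter condition is also necessary for \#P-hardness.

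\begin{table}[t]
\centering
\small
\begin{tabular}{l|c|c}
& Embedded MC-nets & Weighted MC-nets\\
\hline
Any value of bounded width$^{\dagger}$ & in P (Th.~\ref{th:small}) & in P (Th.~\ref{th:small})\\
Any value of width $\ge n^{\varepsilon}$ $^{\ddagger}$ & \#P-hard (Th.~\ref{th:large}) & \#P-hard (Th.~\ref{th:large})\\
\hline
MQ-value & in P $(^*)$ & in P $(^*)$\\
$\theta MQ+(1-\theta)EF$, $0\le\theta<1$ & in P $(^*)$ & \#P-hard $(^*)$\\
Any other monotone extension & & \\
\quad with Null-player-out & \#P-hard (Th.~\ref{th:dichotomy}) & \#P-hard (Th.~\ref{th:dichotomy})\\
\hline
Bolger value & \#P-hard (Th.~\ref{th:bolger}) & \#P-hard (Th.~\ref{th:bolger})
\end{tabular}
\caption{Overview of the results. $(^*)$ Follows from \citet{Skibski19}. $(\dagger)$ If its weights are computable in polynomial time. $(\ddagger)$ The reduction uses advice, unless the value is a monotone extension of the Shapley value.}
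\label{table:summary}
\end{table}

Two natural axioms turn this classification into an exact dichotomy.
If an extension of the Shapley value is monotone and is unaffected by adding a null player, then its width is either zero or linear, and we list the values of width zero.
In particular, the MQ-value is the only such extension that is not \#P-hard for weighted MC-nets.
Without the second axiom the dichotomy fails, as there are extensions of intermediate complexity.

The main obstacle is that we know nothing about the weights, except that some of them are non-zero. A reduction that targets one partition also generates many others, whose contributions may cancel the one we want.
We therefore start from an extremal partition of non-zero weight. The unwanted partitions then either have weight zero or fall into a few classes that interpolation can separate.

The paper is organized as follows.
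Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:graphs} defines the width and builds the reductions.
Section~\ref{sec:computing} proves the main theorems, and Section~\ref{sec:conclusions} states what remains open.

\section{Related work}\label{sec:related}
Marginal contribution nets are due to \citet{Ieong}. They were extended to games with externalities by \citet{MichalakA,MichalakB}, who also gave the first algorithms for particular values.
The closest work to ours is that of \citet{Skibski19}, whose journal version \citep{Skibski23} treats the same five values.
We take from it the translation of rules into player-graphs, the dynamic program over 2-colorings, and the use of matchings and independent sets as sources of hardness.
\citet{Skibski16} proved hardness of one further value, designed for games with a bounded number of coalitions.

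A third representation, \emph{partition decision trees}, makes all five values polynomial \citep{Skibski20}.
Whether this holds for the Bolger value is another question raised by \citet{Skibski19}. We answer it in Theorem~\ref{th:trees}.

Whole families of extensions have been studied axiomatically.
\citet{MachoStadler} average the worth of a coalition over partitions, and \citet{Casajus} study the values induced by random partitions.
\citet{Fujinaka} and \citet{Skibski13,Skibski18} characterize the values that arise from weighted marginal contributions, and \citet{Skibski13} approximate them by sampling.
We know of no earlier classification of such a family by the complexity of exact computation.

In counting complexity, our model is the classification of immanants by \citet{Curticapean}.
It also rests on a parameter of integer partitions, of the same form as our parameter $b$, and on a case analysis of their shapes. There the weights are irreducible characters, while ours are arbitrary.
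The sums we study are closely related to linear functionals of the chromatic symmetric function \citep{Stanley}, whose individual coefficients are known to be hard to compute \citep{Matherne}.
Interpolation over blown-up graphs is a standard tool \citep{ValiantB,Vadhan}.

\section{Preliminaries}\label{sec:prelim}
This section collects the definitions and the known facts that we use.

\subsection{Partition function form games}
Let $N=\{1,\dots,n\}$ be the set of players. An \emph{embedded coalition} is a pair $(S,P)$, where $P$ is a partition of $N$ and $S\in P$. A \emph{game} $g$ assigns a number $g(S,P)$ to each embedded coalition.
The members of $Q=P\setminus\{S\}$ are the \emph{outside coalitions}.
We denote their number by $\ell$, and the number of those with at least two players by $q$.
The partition obtained from $P$ by deleting player $j$ is $P_{-j}$.

A game $g$ arises from a game $g'$ on $N\setminus\{j\}$ by \emph{adding a null player} $j$ if $g(S,P)=g'(S\setminus\{j\},P_{-j})$ for $S\ne\{j\}$, and $g(\{j\},P)=0$.

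\subsection{Extended Shapley values}
By a \emph{value} we always mean a linear symmetric value, defined for every $n$:
\[
\varphi_i(g)=\sum_{(S,P)}\omega_i(S,P)\,g(S,P),
\]
where the \emph{weights} $\omega_i(S,P)$ are rational and invariant under renaming the players.
Thus, a weight depends only on the \emph{type} of $(i,S,P)$. The type records $|S|$, the sizes of the outside coalitions, whether $i\in S$, and the size of the coalition of $i$.
We consider the following axioms.
\begin{description}
\item[Efficiency:] $\sum_i\varphi_i(g)=g(N,\{N\})$.
\item[Null-player:] if $g$ arises from $g'$ by adding a null player $j$, then $\varphi_j(g)=0$.
\item[Null-player-out:] in the same situation, $\varphi_i(g)=\varphi_i(g')$ for all $i\neq j$. For games without externalities this axiom is due to \citet{Derks}.
\item[Monotonicity:] raising $g(S,P)$ does not harm members of $S$ and does not help other players. That is, $\omega_i(S,P)\ge0$ for $i\in S$ and $\omega_i(S,P)\le0$ for $i\notin S$.
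\end{description}
An \emph{extended Shapley value} is a value that satisfies Efficiency and Null-player.
By the theorem of \citet{Shapley}, it equals the Shapley value on games without externalities. Hence,
\begin{equation}\label{eq:zeta}
\sum_{P\ni S}\omega_i(S,P)=\zeta_i(S):=
\begin{cases}
(|S|-1)!\,(n-|S|)!/n! & \text{if } i\in S,\\
-|S|!\,(n-|S|-1)!/n! & \text{if } i\notin S.
\end{cases}
\end{equation}

The \emph{process approach} produces monotone extended Shapley values \citep{Skibski13,Skibski18}.
Players leave $N$ in a uniformly random order. Each one joins an outside coalition or starts a new one, according to probabilities that ignore names, and is paid the resulting drop in the worth of the coalition she left.
Let $\mu(Q)$ be the probability that the players of $Q$ form $Q$, given that they leave first. Then
\begin{equation}\label{eq:process}
\omega_i(S,P)=
\begin{cases}
\zeta_i(S)\,\mu(Q) & \text{if } i\in S,\\
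\zeta_i(S)\,\mu(Q_{-i})\Pr[\,i\text{ turns }Q_{-i}\text{ into }Q\,] & \text{if } i\notin S.
\end{cases}
\end{equation}
In the MQ-value, all leaving players form one coalition. In the EF-value, each of them stays alone. In the Bolger value, a player who finds $\ell$ coalitions outside picks each of her $\ell+1$ options with equal probability.
The HY-value and the SS-value also come from processes, and the MY-value is not monotone.

The MQ-, EF- and SS-values satisfy Null-player-out. Indeed, each is the Shapley value of the averaged game $S\mapsto\sum_Q\mu(Q)\,g(S,\{S\}\cup Q)$, for a distribution $\mu$ that is consistent under deleting a player. Averaging then commutes with adding a null player, and the Shapley value satisfies the axiom.

\subsection{Representations}
A \emph{pattern} is a conjunction of literals over $N$, at least one of them positive. A coalition satisfies it if it contains the positive literals and avoids the negative ones. In both representations, a game is a sum of rules.

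An \emph{embedded MC-nets} rule $(\alpha_1\mid\alpha_2,\dots,\alpha_k)\to c$ gives $c$ to $(S,P)$ if $S$ satisfies $\alpha_1$ and each other pattern is satisfied by an outside coalition.
A \emph{weighted MC-nets} rule is a list of blocks, each consisting of patterns with numbers attached.
It applies to $P$ if the coalitions of $P$ can be distributed among the blocks so that each pattern is satisfied by a coalition of its own block. It then gives $(S,P)$ the sum of the numbers attached to the patterns that $S$ satisfies.

A \emph{player-graph} $G$ is a graph whose nodes are labeled by the parts of a partition of $N$, with one distinguished node $v^*$.
We say that $(S,P)$ \emph{satisfies} $G$ if every label lies within one coalition of $P$, labels of adjacent nodes lie in different coalitions, and the label of $v^*$ lies in $S$.
The game $g^G$ is $1$ on these embedded coalitions and $0$ elsewhere.
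The graph is \emph{regular} if the nodes other than $v^*$ that are not adjacent to $v^*$ have singleton labels and are pairwise non-adjacent.

\begin{lemma}[{\citealp[Section 4]{Skibski19}}]\label{lem:graphs}
The following translations take polynomial time. A weighted MC-nets rule is a linear combination of games $g^G$, and every $g^G$ is given by one such rule. An embedded MC-nets rule is a multiple of a game $g^G$ with $G$ regular, and every such $g^G$ is given by one embedded MC-nets rule.
\end{lemma}

\emph{Computing $\varphi$} means finding $\varphi_i(g)$, given the list of players, the rules and $i$.
We assume that the answer has length polynomial in the input, since otherwise it could not even be printed efficiently.
Hardness refers to polynomial-time Turing reductions. A reduction \emph{with advice} also receives a string of polynomial length that depends only on the input length.
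A problem that is \#P-hard with advice is not in P unless all of \#P has polynomial-size circuits.

\section{From Values to Graphs}\label{sec:graphs}
In this section, we show that a single non-zero weight on a sufficiently complex partition lets a value count matchings or independent sets. Fix a value $\varphi$ and one of the two representations.

\subsection{Width}
The representations differ in one respect only. For weighted MC-nets, we call every coalition of $P$ \emph{admissible}. For embedded MC-nets, only the outside coalitions are admissible.

\begin{definition}(Width)
Let $a(S,P)$ be the number of players that are not in the two largest coalitions of $P$, and let
\[ b(S,P)=\sum_{T\in P \text{ admissible}}(|T|-1). \]
The \emph{width} of $(S,P)$ is $\min\{a(S,P),b(S,P)\}$.
We call $(S,P)$ \emph{supported} if $\omega_i(S,P)\neq0$ for some $i$.
The \emph{width} $w(n)$ of $\varphi$ is the largest width of a supported embedded coalition on at most $n$ players, or $0$ if there is none.
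\end{definition}

\begin{example}\label{ex:width}
The MQ-value supports only partitions with at most two coalitions, so its width is $0$.
The EF-value supports $(S,P)$ only when all outside coalitions are singletons. Its width is $0$ for embedded MC-nets and $\lfloor n/2\rfloor-1$ for weighted MC-nets.
The HY-, SS- and MY-values support every embedded coalition, so their width is linear in $n$.
\end{example}

\subsection{Token graphs}
All our reductions use the following construction.
Take $(i,S,P)$ and declare some players to be \emph{tokens}. Player $i$ is never a token, and $S$ keeps at least one player who is not a token.
What remains of a coalition after removing the tokens, if nonempty, is its \emph{anchor}.

A \emph{token graph} has a node for each anchor and for each token. The anchors form a clique, and $v^*$ is the anchor of $S$.
Each token \emph{permits} some anchors and is adjacent to all the other anchors. We may also put edges between tokens.
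In an embedded coalition that satisfies this graph, every token either joins an anchor that it permits or lies in a coalition of tokens only.
The graph is regular whenever the tokens that permit the anchor of $S$ are pairwise non-adjacent.
A token graph without tokens is satisfied by $(S,P)$ alone, so one query to $\varphi$ reveals any single weight.

We reduce from two \#P-hard problems. Let $\mathrm{PM}_k$ be the problem of counting perfect matchings in a bipartite graph with $k$ nodes on each side \citep{ValiantA}. Let $\mathrm{IS}_k$ be the problem of counting independent sets in a graph with $k$ nodes \citep{Provan}.
We write $M_r(H)$ and $I_r(H)$ for the numbers of matchings and of independent sets of size $r$ in $H$.

\begin{definition}($(k,n)$-hardness)
The value $\varphi$ is \emph{$(k,n)$-hard} if, for some choice of $(i,S,P)$ on $n$ players, one of the four procedures in the proofs of Lemmas~\ref{lem:pairs}--\ref{lem:three} solves $\mathrm{PM}_k$ or $\mathrm{IS}_k$.
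\end{definition}

Each procedure runs in time polynomial in $n$ and queries $\varphi_i$ on single rules of the fixed representation.
Below, $k\geq 1$ and all embedded coalitions are on the same $n$ players.
The first case needs no extremal choice.

\begin{lemma}\label{lem:pairs}
Suppose that $\omega_i(S,P)\ne0$ and that the outside coalitions not containing $i$ include $k$ pairs and $k$ singletons. Then $\varphi$ is $(k,n)$-hard.
\end{lemma}

\begin{proof}
Let the pairs be $\{x_1,y_1\},\dots,\{x_k,y_k\}$ and the singletons $\{z_1\},\dots,\{z_k\}$. Let $H$ be a bipartite graph between the $x$'s and the $y$'s.
For $t\in\{0,\dots,k\}$, define a token graph $G_t$ whose tokens are the $y$'s and the $z$'s, all pairwise adjacent.
Token $y_c$ permits $\{x_r\}$ if $x_ry_c$ is an edge of $H$. Tokens $z_1,\dots,z_t$ permit every $\{x_r\}$. Nothing else is permitted, so $G_t$ is regular.

In an embedded coalition that satisfies $G_t$, each $x_r$ receives at most one token and the remaining tokens are alone.
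Its weight $\omega^{(p)}$ thus depends only on the number $p$ of $x$'s that receive a token, and $\omega^{(k)}=\omega_i(S,P)\neq0$.
Choose first a matching of size $r$ in $H$, and then $j$ further $x$'s that receive distinct $z$'s. This gives
\[
\varphi_i(g^{G_t})=\sum_{j=0}^k t(t-1)\cdots(t-j+1)\,c_j,
\qquad
c_j=\sum_{r=0}^{k-j}\binom{k-r}{j}\omega^{(r+j)}M_r(H).
\]
The $k+1$ queries determine $c_0,\dots,c_k$ by interpolation, and each $\omega^{(p)}$ costs one more query.
The number $c_{k-r}$ equals $\omega^{(k)}M_r(H)$ plus a known combination of $M_0(H),\dots,M_{r-1}(H)$.
Hence, we obtain $M_0(H),\dots,M_k(H)$ in turn, which solves $\mathrm{PM}_k$.
\end{proof}

Next, we allow coalitions of arbitrary sizes and drop the singletons.

\begin{lemma}\label{lem:many}
If some supported embedded coalition has $q\ge4k$, then $\varphi$ is $(k,n)$-hard.
\end{lemma}

\begin{proof}
Among the supported embedded coalitions with $q\ge2k$, choose $(S,P)$ with the largest $\ell$. Then $\ell\geq4k$.
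Fix $i$ with $\omega_i(S,P)\neq0$, and assume that Lemma~\ref{lem:pairs} does not apply to $(i,S,P)$.

At least $2k-1$ outside coalitions have two or more players and avoid $i$.
If $k$ of them have at least three players, call these $T_1,\dots,T_k$.
Otherwise, $k$ of them are pairs, and we call those $T_1,\dots,T_k$. In this case there are at most $k$ outside singletons, as Lemma~\ref{lem:pairs} does not apply, so $q\ge3k$.
In both cases, $q$ stays at least $2k$ if each $T_r$ loses at most one player.

Take one token $y_r$ from each $T_r$ and make the tokens pairwise adjacent.
Given a bipartite graph $H$, let $y_c$ permit the anchor of $T_r$ if $(r,c)$ is an edge of $H$.
The resulting graph $G$ is regular, and the embedded coalitions that satisfy it correspond to the matchings of $H$.
A perfect matching gives the type of $(i,S,P)$.
Any other matching leaves a token alone. It gives an embedded coalition with $q\ge2k$ and a larger $\ell$, which is not supported.
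Therefore, $\varphi_i(g^G)=\omega_i(S,P)\,M_k(H)$.
\end{proof}

The third case combines one large coalition with many others. It is the only reduction that depends on the representation.

\begin{lemma}\label{lem:hook}
If some supported embedded coalition has $\ell\ge12k^3$ and an admissible coalition of size at least $12k^3$, then $\varphi$ is $(k,n)$-hard.
\end{lemma}

\begin{proof}
Put $h_j=12k^3-2k^2j$. Let $j\in\{0,\dots,4k\}$ be the largest number for which some supported $(S,P)$ has
\begin{equation}\label{eq:hook}
q\ge j,\qquad \ell\ge h_j,\qquad\text{an admissible coalition $A$ with }|A|\ge h_j.
\end{equation}
If $j=4k$, then Lemma~\ref{lem:many} applies, so let $j<4k$. Fix such $(S,P)$ and $A$, and a player $i$ with $\omega_i(S,P)\ne0$.
The maximality of $j$ gives $q=j$. As $h_j\ge4k^3+2k^2$, there are at least $2k^2+1$ outside singletons, and $|A|\ge k+2$.

Let $H$ be a graph with $k$ nodes and let $r\in\{1,\dots,k\}$. We will compute $I_r(H)$.
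For $t\in\{1,\dots,k+1\}$, take as tokens $r$ players of $A$ and $kt-r\le2k^2$ outside singletons, avoiding $i$.
Regard them as $t$ copies of each node of $H$. Two tokens are adjacent if they are copies of the same node or of adjacent nodes.
Every token permits only the anchor of $A$. Call this graph $G_t$. For embedded MC-nets we have $A\ne S$, so $G_t$ is regular.

Suppose that an embedded coalition satisfies $G_t$ and contains a coalition that consists of two or more tokens only.
Compared with $(S,P)$, it has a larger $q$, since the anchor of $A$ has at least two players. Also, $\ell$ and $|A|$ have dropped by at most $2k^2$.
It meets \eqref{eq:hook} for $j+1$, so it is not supported.

In every other case, an independent set of $p$ tokens joins the anchor of $A$ and the other tokens are alone. There are $t^pI_p(H)$ such sets.
The size of $A$ changes by $p-r$ and the number of outside singletons by $r-p$. So the weight $\omega^{(p)}$ does not depend on $t$, and $\omega^{(r)}=\omega_i(S,P)\ne0$. We get
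\[ \varphi_i(g^{G_t})=\sum_{p=0}^k t^p\,\omega^{(p)}I_p(H). \]
Interpolation in $t$ yields $I_r(H)$. Summing over $r$ solves $\mathrm{IS}_k$.
\end{proof}

The last case concerns three large coalitions, one of which may be $S$.

\begin{lemma}\label{lem:three}
If some supported $(S,P)$ has three coalitions of size at least $48k^5$ in $P$, then $\varphi$ is $(k,n)$-hard.
\end{lemma}

\begin{proof}
Put $h_j=48k^5-3k^2j$. Let $j\in\{0,\dots,12k^3\}$ be the largest number for which some supported $(S,P)$ has $\ell\ge j$ and three coalitions of size at least $h_j$.
Note that $h_j\ge12k^5$. If $j=12k^3$, then Lemma~\ref{lem:hook} applies, so let $j<12k^3$.
Fix such $(S,P)$ and a player $i$ with $\omega_i(S,P)\neq0$. Name the three coalitions $A,B,C$ so that $A,B\ne S$.

Let $H$ be a graph with $k$ nodes, let $r\in\{1,\dots,k\}$ and let $t\in\{k,\dots,2k\}$. The graph $G_t$ has two kinds of tokens.
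\begin{itemize}
\item Each node of $H$ is a token that permits the anchors of $A$ and $C$.
\item A \emph{switch} is a pair of adjacent tokens that permit the anchors of $A$ and $B$.
Each edge $uv$ of $H$ has a switch, with one token adjacent to $u$ and the other to $v$.
Each node $u$ also has $t-\deg(u)$ private switches, in each of which one token is adjacent to $u$.
\end{itemize}
There are $D=kt-|E(H)|\le2k^2$ switches. We take $D+r$ of the tokens from $A$, $D$ from $B$ and $k-r$ from $C$, avoiding $i$. Each of these coalitions loses at most $3k^2$ players.
Only the nodes of $H$ can permit the anchor of $S$, and they are pairwise non-adjacent in $G_t$. Hence, $G_t$ is regular.

If an embedded coalition satisfies $G_t$ and contains a coalition of tokens only, then it has $\ell\ge j+1$ and three coalitions of size at least $h_{j+1}$. So it is not supported.

Otherwise, every switch puts one token in $A$ and one in $B$. Some set $U$ of nodes joins $A$, and the other nodes join $C$.
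Every switch token adjacent to a node of $U$ must go to $B$. This is possible exactly when $U$ is independent in $H$, and then it fixes $t|U|$ switches and leaves the others free.
For $|U|=p$, the three coalitions have sizes $|A|+p-r$, $|B|$ and $|C|+r-p$. Again the weight $\omega^{(p)}$ does not depend on $t$, and $\omega^{(r)}\ne0$. We get
\[ \varphi_i(g^{G_t})=2^{D}\sum_{p=0}^k (2^{-t})^p\,\omega^{(p)}I_p(H). \]
Interpolation at the $k+1$ points $2^{-t}$ yields $I_r(H)$, which solves $\mathrm{IS}_k$.
\end{proof}

These cases cover every embedded coalition of large width.

\begin{lemma}\label{lem:wide}
If some supported $(S,P)$ has width at least $192k^6$, then it meets the assumption of Lemma~\ref{lem:many}, \ref{lem:hook} or~\ref{lem:three}. Hence, $\varphi$ is $(k,n)$-hard.
\end{lemma}

\begin{proof}
Suppose that it meets none of them. Then $q<4k$, so $P$ has at most $4k$ coalitions that are not singletons.
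Since $b(S,P)\ge192k^6$, some admissible coalition has more than $48k^5$ players. As Lemma~\ref{lem:hook} does not apply, $|P|=\ell+1\le12k^3$.
As Lemma~\ref{lem:three} does not apply, all coalitions except the two largest have fewer than $48k^5$ players, and at most $4k-2$ of these are not singletons.
Thus, $a(S,P)\le12k^3+(4k-2)\cdot48k^5<192k^6$, a contradiction.
\end{proof}

The proofs above assert that a suitable triple $(i,S,P)$ exists. For monotone extensions, we can also find it.

\begin{lemma}\label{lem:search}
Let $\varphi$ be a monotone extended Shapley value. Given $k$ and $n$, polynomially many queries to $\varphi$ suffice to test the assumptions of Lemmas~\ref{lem:many}--\ref{lem:three} and to make all the choices in their proofs, in polynomial time.
\end{lemma}

\begin{proof}
By Efficiency, Monotonicity and symmetry, $(S,P)$ is supported if and only if $\omega_i(S,P)>0$ for every $i\in S$.
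Consider the following question: is there a supported $(S,P)$ with $|S|\ge s_0$ and with distinct outside coalitions of sizes at least $s_1,\dots,s_p$?

Choose disjoint sets $K_0,\dots,K_p$ of these sizes, and a player $i\in K_0$. (If the sets do not fit in $N$, the answer is no.)
Let $G$ be a clique on these sets with $v^*=K_0$, together with an isolated node for each remaining player. This graph is regular.
The payoff $\varphi_i(g^G)$ is a sum of non-negative weights, so it is positive exactly when the answer is yes.
In that case, take a remaining player and try adding her to each $K_j$, or to the clique as a new set. One of these options keeps the payoff positive. Repeating this step produces a supported $(S,P)$ as required.

Each assumption of the three lemmas is a disjunction of at most two such questions, according to whether $S$ is one of the large coalitions. So is each condition in their extremal choices, for a fixed $\ell$ or $j$. It remains to try all values of $\ell$ or $j$.
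\end{proof}

\section{Computing extended Shapley values}\label{sec:computing}
We now derive the classification. We first treat arbitrary values, then those that satisfy further axioms, and finally the Bolger value.

\subsection{Computing values of small width}
The following algorithm extends those of \citet{Skibski19} for the MQ-value and the EF-value.

\begin{theorem}\label{th:small}
For either representation, given a bound $w\ge w(n)$ and access to the weights, $\varphi$ can be computed in time $n^{O(w+1)}$ times a polynomial in the input length.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:graphs}, it suffices to compute $\varphi_i(g^G)$, where $G$ is regular in the case of embedded MC-nets.
There are $n^{O(w+1)}$ types of width at most $w$. For each, we count the embedded coalitions of that type that satisfy $G$, and multiply the count by the weight.

Assume first that the type has $a\le w$. Let $s_1\ge\dots\ge s_p$ be its coalition sizes, and fix positions for $S$ and for the coalition of $i$ that agree with the type.
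We count sequences $(T_1,\dots,T_p)$ with these sizes and positions. Each embedded coalition is counted once for every size-preserving permutation of the positions that fixes the two marked ones, and we divide by this number.
Try all $n^{O(w)}$ choices of $T_3,\dots,T_p$, and discard those that violate $G$ or the marked positions.
The remaining nodes must be split into two independent sets, whose labels contain $s_1$ and $s_2$ players.
Each connected component has at most two ordered splits, some of which the marked positions may exclude. A dynamic program over the components, which records the number of players placed in $T_1$, counts the solutions.

Assume now that the type has $b\le w$. The admissible coalitions that are not singletons contain at most $2w$ players. Try all $n^{O(w)}$ choices of these coalitions, and discard those that violate $G$.
For weighted MC-nets, the choice determines $P$, and $v^*$ determines $S$.
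For embedded MC-nets, every remaining player is in $S$ or is alone. The label of $v^*$ must be in $S$, and the remaining neighbors of $v^*$ must be singletons that stay alone.
By regularity, all other remaining nodes are single players who can choose freely. The number of choices of the given type is thus zero or a binomial coefficient.
\end{proof}

\subsection{Computing values of large width}
Our main theorem needs no assumption on the non-zero weights.

\begin{theorem}\label{th:large}
Fix either representation. Let $\varphi$ be a value with $w(n)\ge n^{\varepsilon}$ for some $\varepsilon>0$ and all large $n$. Then computing $\varphi$ is \#P-hard with advice, even for a single rule.
If $\varphi$ is a monotone extended Shapley value, no advice is needed.
\end{theorem}

\begin{proof}
An instance of \#SAT reduces both to counting perfect matchings and to counting independent sets. Let $k$ be a polynomial bound on the sizes of the graphs in both reductions.
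Smaller graphs can be padded to size $k$: a disjoint edge preserves the number of perfect matchings, and an isolated node doubles the number of independent sets. So it is enough to solve either one of $\mathrm{PM}_k$ and $\mathrm{IS}_k$.

For large $k$, some supported embedded coalition on $n\le\lceil(192k^6)^{1/\varepsilon}\rceil$ players has width at least $192k^6$. By Lemma~\ref{lem:wide}, $\varphi$ is $(k,n)$-hard.
The advice consists of $(i,S,P)$ and the name of the procedure.
For a monotone extended Shapley value, we find it by trying each $n$ and applying Lemma~\ref{lem:search}.
\end{proof}

The condition on the width cannot be weakened, assuming the following weak non-uniform form of the exponential-time hypothesis.
\begin{description}
\item[(H)] For some $\delta>0$ and all large $L$, solving \#SAT on formulas of length at most $L$ requires circuits of size $2^{L^{\delta}}$.
\end{description}

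\begin{theorem}\label{th:converse}
Assume (H). For either representation and every value $\varphi$:
\begin{enumerate}
\item computing $\varphi$ is \#P-hard with advice if and only if $w(n)\ge n^{\varepsilon}$ for some $\varepsilon>0$ and all large $n$;
\item $\varphi$ has circuits of quasi-polynomial size if and only if $w(n)\le(\log n)^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In Theorem~\ref{th:small}, the weights can be hard-wired. So $\varphi$ has circuits of size $L^{O(w(L)+1)}$ on inputs of length at most $L$. Together with Theorem~\ref{th:large}, this proves both ``if'' parts.

If $\varphi$ is \#P-hard with advice, then \#SAT has circuits of size $L^{O(w(L^c)+1)}$ for some constant $c$. By (H), $w(L^c)\ge L^{\delta/2}$ for all large $L$. As $w$ is non-decreasing, the first claim follows.

For the second claim, apply Lemma~\ref{lem:wide} with $k=\lfloor(w(n)/192)^{1/6}\rfloor$. It reduces \#SAT on formulas of length $w(n)^{\Omega(1)}$ to $\varphi$, with advice, in time polynomial in $n$.
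If $\varphi$ has circuits of quasi-polynomial size, then (H) gives $w(n)^{\Omega(1)}\le(\log n)^{O(1)}$.
\end{proof}

\subsection{Computing values that ignore null players}
Null-player-out ties together games with different numbers of players. Combined with Monotonicity, it leaves no room between width zero and linear width.

\begin{theorem}\label{th:dichotomy}
Let $\varphi$ be a monotone extended Shapley value that satisfies Null-player-out.
\begin{enumerate}
\item For embedded MC-nets, $\varphi$ can be computed in polynomial time if $\varphi=\theta MQ+(1-\theta)EF$ for some $\theta\in[0,1]$. Otherwise, it is \#P-hard.
\item For weighted MC-nets, $\varphi$ can be computed in polynomial time if $\varphi=MQ$. Otherwise, it is \#P-hard.
\end{enumerate}
\end{theorem}

\begin{proof}
Call an embedded coalition \emph{mixed} if $\ell\ge2$ and $q\ge1$. We distinguish two cases.

\emph{Case 1: some mixed $(S_0,P_0)$ is supported.}
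Take $i\in S_0$, so that $c=\omega_i(S_0,P_0)>0$. Choose players $x,y,z\notin S_0$ such that $x$ and $y$ share a coalition of $P_0$ and $z$ is in a different one.
Start from the game that is $1$ on $(S_0,P_0)$ and $0$ elsewhere, and add null players to obtain a game $g$ on $n$ players. By Null-player-out, $\varphi_i(g)=c$.

By Monotonicity and \eqref{eq:zeta}, the weights $\omega_i(S,P)$ with $i\in S$ form a probability distribution. Under it, $|S|$ is uniform on $\{1,\dots,n\}$, the players other than $i$ are interchangeable, and $g(S,P)=1$ with probability $c$.

Let $w=w(n)$ be the width for embedded MC-nets. If $(S,P)$ is supported and $g(S,P)=1$, then $i$, $x$ and $z$ are in three different coalitions and $x$ is not alone. So one of the following events occurs.
\begin{itemize}
\item $|S|\le w$. This has probability at most $w/n$.
\item $a(S,P)\le w$, and $x$ or $z$ is in a coalition of size at most $w$. When $a(S,P)\le w$, such coalitions contain at most $3w$ players in total. So this has probability at most $6w/(n-1)$.
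\item $b(S,P)\le w$, and $x$ is in an outside coalition that is not a singleton. When $b(S,P)\le w$, at most $2w$ players are in such coalitions. So this has probability at most $2w/(n-1)$.
\end{itemize}
Hence, $w(n)\ge c(n-1)/9$ for all large $n$. The width for weighted MC-nets is no smaller. By Theorem~\ref{th:large}, $\varphi$ is \#P-hard for both representations.

\emph{Case 2: no mixed embedded coalition is supported.}
Fix $n\geq3$ and a coalition $S$ with $m=n-|S|\ge2$. Only two partitions can carry weight: the one where $N\setminus S$ is a coalition, and the one where it is split into singletons.
By \eqref{eq:zeta} and Monotonicity, their weights for $i\in S$ are $\theta_m\zeta_i(S)$ and $(1-\theta_m)\zeta_i(S)$ for some $\theta_m\in[0,1]$.
In both partitions the players outside $S$ are interchangeable, so Efficiency extends these formulas to $i\notin S$.

Let $2\le m\le n-2$ and $j\in S$. Take the game on $N\setminus\{j\}$ that is $1$ on $(S\setminus\{j\},\{S\setminus\{j\},N\setminus S\})$ and $0$ elsewhere, and add $j$ as a null player.
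The new game is non-zero on three embedded coalitions, and the one in which $j$ is alone is mixed. Null-player gives
\[ \theta_m\,\zeta_j(S)+\theta_{m+1}\,\zeta_j(S\setminus\{j\})=0. \]
Since $\zeta_j(S\setminus\{j\})=-\zeta_j(S)$, we get $\theta_m=\theta_{m+1}$. So on $n$ players we have $\varphi=\theta^{(n)}MQ+(1-\theta^{(n)})EF$ for some $\theta^{(n)}\in[0,1]$.

Now take a three-player game on which the MQ-value and the EF-value differ, and add null players. All three values satisfy Null-player-out, so $\theta^{(n)}=\theta^{(3)}=:\theta$. For $n\le2$, all extended Shapley values coincide.

By Example~\ref{ex:width}, $\varphi$ has width $0$ for embedded MC-nets. For weighted MC-nets, its width is $0$ if $\theta=1$ and linear otherwise. Theorems~\ref{th:small} and~\ref{th:large} complete the proof.
\end{proof}

Monotonicity cannot be omitted.

\begin{example}
Let each leaving player independently stay alone with probability $\eta$, and otherwise enter one common coalition. The resulting value $\varphi^\eta$ satisfies all four axioms, and $\varphi^0=MQ$.
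The axioms other than Monotonicity are linear equations, so $MQ+\frac{d}{d\eta}\varphi^\eta|_{\eta=0}$ satisfies them too.
Its support consists of the embedded coalitions with $\ell\le1$ and those with two outside coalitions, one of which is a singleton.
So it is not a combination of the MQ-value and the EF-value. Its width is at most $1$, so it is polynomial for both representations.
\end{example}

\subsection{Computing values of intermediate width}
One might hope that every monotone extended Shapley value is either polynomial or \#P-hard, or that it is polynomial exactly when its width is bounded. We show that both statements fail, the first under (H).

Let $f=f(n)$ be non-decreasing and computable in polynomial time, with $2\le f\le n/4$ for large $n$.
Let $\varphi^f$ come from the process in which the first $n-f$ leaving players form one coalition and the last $f$ stay alone. (For small $n$, use the MQ-value.)
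Its weights are easy to compute from \eqref{eq:process}. Its width is $f(n)-1$ for both representations and large $n$, attained when $|S|=1$.

\begin{theorem}\label{th:intermediate}
For both representations:
\begin{enumerate}
\item if $f=\lceil2^{\sqrt{\log_2 n}}\rceil$, then under (H) $\varphi^f$ is neither polynomial nor \#P-hard;
\item if $f\le\lceil\sqrt{\log_2 n}\rceil$, then $\varphi^f$ can be computed in polynomial time.
\end{enumerate}
\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{th:converse}.
For the second, fix $G$ and $i$. Supported embedded coalitions with $|S|\ge f$ have $a=0$, and we count them as in Theorem~\ref{th:small}.
In the others, one outside coalition has $n-f$ players. The nodes that are not in it form a vertex cover of $G$ with at most $f$ nodes.

We use the argument of \citet{Buss}. Every node of degree above $f$ lies in this cover. So unless the count is zero, there are at most $f$ such nodes, and at most $f^2$ edges avoid them.
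Hence, all but $O(f^2)$ nodes are adjacent to high-degree nodes only.
Put $v^*$, the node of $i$, the high-degree nodes and the endpoints of these $f^2$ edges in classes of their own. Group the other nodes by neighborhood and label size, treating all sizes above $f$ alike.
This gives $2^{O(f)}$ classes of interchangeable nodes.
There are $2^{O(f^2)}=n^{O(1)}$ ways to decide how many nodes of each class enter $S$ and how many stay alone. We test each way against $G$ and count its realizations by multinomial coefficients.
\end{proof}

The case $f=2$ shows that Null-player-out cannot be omitted from Theorem~\ref{th:dichotomy}. The next example shows that, in the polylogarithmic range, the width alone cannot decide between polynomial and quasi-polynomial time.

\begin{example}\label{ex:mirror}
Let $f=\lceil\sqrt{\log_2 n}\rceil$. Let the first $f$ leaving players form one coalition, and let the others stay alone.
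For embedded MC-nets, this value has the same width as $\varphi^f$, namely $f-1$.
Given a graph $H$ and a number $k\le|V(H)|$, take $n=\max\{2|V(H)|,2^{(k+2)^2}\}$.
Use the nodes of $H$, with their edges, as tokens that permit one outside anchor of $f-k\ge2$ players, and put all other players in $S$.
The payoff of a member of $S$ is a known positive multiple of $I_k(H)$.
So this value is not polynomial unless $\mathrm{FPT}=\mathrm{W}[1]$ \citep{Downey}, whereas $\varphi^f$ is.
\end{example}

\subsection{Computing the Bolger value}
Our reductions need no formula for the weights, so hardness of the Bolger value is immediate.

\begin{theorem}\label{th:bolger}
For embedded MC-nets and for weighted MC-nets, computing the Bolger value is \#P-hard, even for a single rule.
\end{theorem}

\begin{proof}
Every option of a leaving player has positive probability. By \eqref{eq:process}, $\omega_i(S,P)>0$ whenever $i\in S$.
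Apply Lemma~\ref{lem:pairs} with $n=3k+1$, $S=\{i\}$, and $k$ pairs and $k$ singletons outside.
\end{proof}

The same proof applies to the HY-, SS- and MY-values.
The difficulty does not lie in the Bolger weights, which have a closed form. For $s\ge0$ and a partition $Q$, let
\[
F_s(t)=s!\Big(1-e^{-t}\sum_{r<s}\frac{t^r}{r!}\Big),
\qquad
J(Q)=\int_0^\infty e^{-t}\prod_{T\in Q}F_{|T|}(t)\,dt.
\]

\begin{lemma}\label{lem:bolger}
The weights of the Bolger value are
\[
\omega_i(S,P)=
\begin{cases}
|P|\,(|S|-1)!\;J(Q)/n! & \text{if } i\in S,\\
-|S|!\;J(Q_{-i})/n! & \text{if } i\notin S,
\end{cases}
\]
where $Q=P\setminus\{S\}$. They can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $Q$ be a partition of $m\ge1$ players. Conditioning on the last of them to leave gives
\[ \mu(Q)=\frac1m\sum_j\frac{\mu(Q_{-j})}{|Q_{-j}|+1},\qquad\mu(\emptyset)=1, \]
where $j$ ranges over these players.
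We have $F_0=1$, and for $s\ge1$ we have $F_s(0)=0$ and $F_s'=sF_{s-1}-F_s$.
Integration by parts therefore gives $J(Q)=\sum_jJ(Q_{-j})-|Q|\,J(Q)$, that is, $(|Q|+1)J(Q)=\sum_jJ(Q_{-j})$. Also, $J(\emptyset)=1$.
By induction, $\mu(Q)=(|Q|+1)J(Q)/m!$. Substituting this into \eqref{eq:process} proves the formula.

The integrand is a polynomial in $t$ and $e^{-t}$ of degree $O(n)$, with integer coefficients of polynomial length. We expand it and use $\int_0^\infty t^re^{-ut}dt=r!/u^{r+1}$.
\end{proof}

The product form of the integrand also settles the case of partition decision trees \citep{Skibski20}.
A path in such a tree fixes a partition $R$ of some set $K\subseteq N$, and its leaf assigns payoffs to the members of $R$.
So the represented game is a linear combination of polynomially many games $g^{R_0,R}$ with $R_0\in R$. Here, $g^{R_0,R}(S,P)$ is $1$ if $P$ restricted to $K$ equals $R$ and $R_0\subseteq S$, and it is $0$ otherwise.

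\begin{theorem}\label{th:trees}
For partition decision trees, the Bolger value can be computed in polynomial time.
\end{theorem}

\begin{proof}
It suffices to consider $g^{R_0,R}$. We may assume that $i\in K$, by splitting the game into $|R|+1$ games according to the position of $i$.
Let $d=n-|K|$. Group the embedded coalitions on which the game is $1$ by two numbers: the number $j$ of players in $N\setminus(K\cup S)$, and the number $p$ of coalitions disjoint from $K$.
Within a group, $|S|=|R_0|+d-j$ and $|P|=|R|+p$ are fixed, and so is the factor in front of $J$ in Lemma~\ref{lem:bolger}.

In both cases of that lemma, the integrand is $e^{-t}\prod_{T\in Q}F_{|T\setminus\{i\}|}(t)$. By the product rule for exponential generating functions, the sum of these integrands over the group is the coefficient of $x^j$ in
\[
e^{-t}\binom dj\frac{j!}{p!}\Big(\sum_{c=1}^{d}F_c(t)\frac{x^c}{c!}\Big)^{p}
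\prod_{T\in R\setminus\{R_0\}}\ \sum_{c=0}^{d}F_{|T\setminus\{i\}|+c}(t)\frac{x^c}{c!}.
\]
This is a polynomial in $x$, $t$ and $e^{-t}$, whose degree and coefficient lengths are polynomial in $n$. We expand it, integrate as in Lemma~\ref{lem:bolger}, and sum over the $O(n^2)$ groups.
\end{proof}

\section{Conclusions}\label{sec:conclusions}
We have shown that, for embedded and weighted MC-nets, the \#P-hardness of a value is governed by the shapes of the partitions to which it gives non-zero weight.
Among monotone extensions of the Shapley value that satisfy Null-player-out, the tractable cases found by \citet{Skibski19} are, up to mixtures, the only ones.
The Bolger value behaves like the HY-, SS- and MY-values under all three representations.

Some questions remain open.
We do not characterize polynomial-time solvability when the width is unbounded but polylogarithmic. Theorem~\ref{th:intermediate} and Example~\ref{ex:mirror} show that a finer parameter is needed there.
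Both constructions use processes that depend on $n$, so bounded width may still be the exact criterion for processes that do not.
For values that are not monotone, our general reduction uses advice.
Finally, the exponent $6$ in Lemma~\ref{lem:wide} is unlikely to be optimal, and it would be interesting to match Theorem~\ref{th:small} by a lower bound of the form $2^{\Omega(w(n))}$.

\end{document}
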